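\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\textup{al}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
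\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Prym varieties with everywhere good reduction]{Prym varieties with everywhere good reduction over infinitely many quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over infinitely many real and infinitely many imaginary quadratic fields, we give equations for a Prym surface with everywhere good reduction and endomorphism ring $\Z[\sqrt3]$ whose isogeny class contains no principally polarized surface. If the endomorphisms need not be defined over the base, we reach $\gg T/\sqrt{\log T}$ real quadratic fields of discriminant at most $T$. We also show that the known example over $\Q(\sqrt{61})$ is $11$-isogenous to a Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

By work of Abrashkin \cite{Abrashkin} and Fontaine \cite{Fontaine}, every nonzero abelian variety over $\Q$ has a prime of bad reduction, so the search for abelian varieties with everywhere good reduction begins over quadratic fields. For elliptic curves, Setzer \cite{Setzer} treated the case of rational $j$-invariant, and Clemm--Trebat-Leder \cite{CT} deduced that such curves exist over $\gg T/\sqrt{\log T}$ quadratic fields of absolute discriminant at most $T$.

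In dimension two, individual examples with real multiplication were found by Demb\'el\'e--Kumar \cite{DK} and Demb\'el\'e \cite{Dembele} over real quadratic fields, and by Berger--Demb\'el\'e--Pacetti--\c{S}eng\"un \cite{BDPS} over an imaginary one. D\k{a}browski--Sadek \cite{DS} constructed infinite families of geometrically simple Jacobians. Leaving principal polarizations behind, Mascot--Sijsling--Voight \cite[Theorem 1.1]{MSV} found a plane quartic over $\Q(\sqrt{61})$ whose Prym variety has everywhere good reduction, endomorphism ring $\Z[\sqrt3]$, and a polarization of type $(1,2)$. Their theorem also asserts that no isogenous surface is principally polarized. Here we obtain all four properties over infinitely many quadratic fields of either signature.

For a field $K$, put $K[\sqrt3]=K\otimes\Z[\sqrt3]$, with conjugation $x\mapsto\bar x$, norm $\Nm$ and trace $\Tr$ to $K$. Given $\delta\in K^\times$ and $p,q\in K[\sqrt3]$ with $\Nm(p)+8\Nm(q)=9$, define a plane quartic in the coordinates $(\xi:y:\eta)$ by
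\begin{equation}\label{eq:X}
X(\delta,p,q)\colon\quad y^4-4\delta\Nm(x)y^2+\delta^2\Bigl(2\Nm(x)^2+\tfrac19\Tr(px^4+8qx^3\bar x)\Bigr)=0,
\end{equation}
where $x=\xi+\eta\sqrt3$.

\begin{thm}\label{thm:main}
Let $\eps=\pm1$ and let $n$ be a positive integer coprime to $6$. Put
\begin{gather*}
s=12-\eps,\qquad \rho=s^3n^6,\qquad e=4-(4-\eps)\rho,\qquad f=6-(6-\eps)\rho,\\
D_1=\eps se,\qquad D_2=\rho^2+432\eps e,\qquad D=D_1D_2,\qquad K=\Q(\sqrt D).
\end{gather*}
Let $X=X(\delta,p,q)$ over $K$, where $\delta=2\eps n(\sqrt D-6D_1)$ and
\[
q=\frac{s^2n^3(\rho+12\eps)+(\sqrt D-4\eps sf)\sqrt3}{(1+\sqrt3)(\sqrt D-6D_1)},\qquad
p=\frac{sn^3\sqrt D-6e(\rho+1)\sqrt3}{e^2\,\bar q^{\,2}}.
\]
\begin{enumerate}
\item The field $K$ is real quadratic for $\eps=-1$ and imaginary quadratic for $\eps=1$, and $X$ is smooth of genus $3$.
\item The quotient $E$ of $X$ by $y\mapsto-y$ has genus $1$. The Prym variety $A$ of $X\to E$ has a polarization of type $(1,2)$ and an action of $\Z[\sqrt3]$, both over $K$.
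\item The abelian surface $A$ has everywhere good reduction over $K$.
\end{enumerate}
Suppose further that $n\equiv\pm1\pmod{11}$ if $\eps=-1$, and $n\equiv\pm8\pmod{17}$ if $\eps=1$.
\begin{enumerate}\setcounter{enumi}{3}
\item The geometric endomorphism ring of $A$ is $\Z[\sqrt3]$.
\item The $K$-isogeny class of $A$ contains no surface with a principal polarization over $K$.
\item For each $\eps$, these $n$ give infinitely many distinct fields $K$.
\end{enumerate}
\end{thm}

If the endomorphisms are allowed to live over an extension, we match the count of \cite{CT} for elliptic curves. This order of magnitude is the most that twisting a surface over $\Q$ can give.

\begin{thm}\label{thm:count}
For an abelian surface $A$ over $\Q$ with a polarization of type $(1,2)$, let $\mathcal K(A)$ be the set of quadratic fields $K$ such that some quadratic twist of $A_K$ has everywhere good reduction and is not $K$-isogenous to a principally polarized surface over $K$.
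\begin{enumerate}
\item There is an explicit plane quartic over $\Q$ whose Prym surface $A$ has geometric endomorphism ring $\Z[\sqrt3]$ and for which $\mathcal K(A)$ contains $\gg T/\sqrt{\log T}$ real fields of discriminant at most $T$, as $T\to\infty$.
\item For every $A$, the set $\mathcal K(A)$ contains $O_A(T/\sqrt{\log T})$ fields of absolute discriminant at most $T$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main}(e) has to exclude isogenies of prime degree $\ell\equiv11\pmod{12}$. The surface over $\Q(\sqrt{61})$ turns out to have one.

\begin{thm}\label{thm:61}
The Prym surface of \cite[Theorem 1.1]{MSV} has an isogeny of degree $11$, defined over $\Q(\sqrt{61})$, to the Jacobian of a genus $2$ curve over $\Q(\sqrt{61})$.
\end{thm}

So the assertion about the isogeny class in \cite[Theorem 1.1(e)]{MSV} is incorrect, although that surface itself has no principal polarization. We know of no earlier geometrically simple abelian surface over a quadratic field for which both (c) and (e) of Theorem \ref{thm:main} have been established. On the other hand, we do not address modularity, and our quartics, unlike that of \cite{MSV}, have bad reduction at some odd primes.

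The construction has three steps. We first produce the endomorphism $\sqrt3$ from a section of an elliptic fibration attached to the Kummer surface, in the spirit of Elkies--Kumar \cite{EK}. We next determine at each prime which twist $\delta$ gives good reduction. As in Setzer's work, genus theory may prevent these local twists from coming from a global one, and the parameters in Theorem \ref{thm:main} are chosen so that a polynomial identity removes this obstruction.

\subsection*{Contents}
Section \ref{sec:rm} constructs the real multiplication, and Section \ref{sec:local} gives the local criteria. Section \ref{sec:isog} studies endomorphisms and isogenies and proves Theorem \ref{thm:61}. Section \ref{sec:verify} proves Theorems \ref{thm:main} and \ref{thm:count}.

\section{Producing real multiplication}\label{sec:rm}

In this section, we show that a condition on the invariants of two binary quartics forces a Prym surface to have multiplication by $\Z[\sqrt3]$.

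\subsection*{Conventions}
Endomorphisms, isogenies and polarizations are defined over the base field unless we say otherwise. We write $K^\al$ for an algebraic closure of $K$ and $\Gal_K$ for the absolute Galois group. For a binary quartic $G=\sum a_ix^{4-i}z^i$, put
\begin{gather*}
I(G)=12a_0a_4-3a_1a_3+a_2^2,\\
J(G)=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_4a_1^2-2a_2^3,
\end{gather*}
so that $27\disc G=4I^3-J^2$. The symmetric matrices representing $G$ as a quadratic form in $(x^2,xz,z^2)$ are
\[
G[t]=\begin{pmatrix}a_0&a_1/2&(a_2-t)/6\\ a_1/2&(2a_2+t)/3&a_3/2\\ (a_2-t)/6&a_3/2&a_4\end{pmatrix},
\]
and $\chi_G(t)=-108\det G[t]=t^3-3I(G)t-J(G)$ is the resolvent cubic. We identify a binary quadratic form $Q$ with its column of coefficients. Then $QQ^{\mathsf T}=Q^2[\disc Q]$.

\subsection*{Setup}
In characteristic not $2$, consider
\[
X\colon\ y^4-2Q(x,z)y^2+P(x,z)=0,\qquad R=Q^2-P,
\]
with $Q$ quadratic and $P$ quartic, and let $\iota$ be the involution $y\mapsto-y$. The curve is smooth if and only if $\disc P\cdot\disc R\ne0$, which we assume. The quotient by $\iota$ is the genus $1$ curve $E\colon(Y-Q)^2=R$. The Prym surface $A$ has a polarization of type $(1,2)$ with kernel $\Jac(E)[2]$, and $A^\vee=\Jac(X)/\Jac(E)$; see \cite{Barth} and \cite[Chapter 12]{BL}. The nonzero points of $\Jac(E)[2]$ correspond to the roots of $\chi_R$. Replacing $(Q,P)$ by $(\delta Q,\delta^2P)$ replaces $A$ by its quadratic twist by $\delta$.

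If $\pm y_1,\pm y_2$ are the roots in $y$, then $y_1+y_2$ defines Barth's dual curve \cite{Barth}
\[
\widehat X\colon\ y^4-4Qy^2+4R=0.
\]
The Pryms of $X$ and $\widehat X$ are isogenous. Indeed, the Galois closure of $X\to\PP^1$ has dihedral group of order $8$, and both Pryms are cut out of its Jacobian by primitive idempotents of the factor $\mathrm M_2(\Q)$ of the group algebra.

\subsection*{A section of height $3/2$}

\begin{proposition}\label{prop:rm}
Let $X$ be as above over a number field $K$, and let $d=\disc Q$. Suppose that $\chi_R=\chi_{-P}=:\chi$ and that $\chi(t)$ and $\chi(t-d)$ are coprime. Then $A_{K^\al}$ has an endomorphism with square $3$ on which $\Gal_K$ acts through the quadratic character of $K(\sqrt{3d})$.
\end{proposition}

\begin{proof}
It suffices to treat $B=A^\vee$. Let $\Lambda$ be the class of its $(1,2)$-polarization, so $\Lambda^2=4$, and let $Y$ be its Kummer K3 surface. Divisors are taken over $K^\al$.

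\emph{A model for $Y$.} Identify $\Sym^2X$ with a theta divisor $\Theta$. It meets $\Jac(E)$ in degree $2$, so $\Sym^2X\to B$ has degree $2$. The covering involution is $\mathcal D\mapsto K_X-\iota\mathcal D$, and $\iota$ induces $-1$ on $B$. Let $\Omega\subset\Sym^2X$ consist of the divisors spanning a line that misses $(0:1:0)$. This is exactly where $\Theta$ is transverse to the cosets of $\Jac(E)$, so $\Omega\to B$ is \'etale.

A point of $\Omega$ is a line $y=\ell(x,z)$ together with a quadratic factor, up to scalars, of $(\ell^2-Q)^2-R$. Unordered factorizations of a quartic into two quadratics correspond to the singular matrices representing it. Putting $w=\ell^2$, we get a finite surjection from $\Omega$ to
\[
\Sigma=\bigl\{(w,t):\ \disc w=0,\ \det\bigl(R[t]-(w-Q)(w-Q)^{\mathsf T}\bigr)=0\bigr\}.
\]
Its general fibre is an orbit of the two involutions. Hence $\Sigma$ is $K$-birational to $Y$.

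Let $C=0[1]$, so that $w^{\mathsf T}C^{-1}w=3\disc w$. The generic fibre of $t$ is the affine part of the intersection in $\PP^3$ of the quadrics
\[
\Phi_1=w^{\mathsf T}C^{-1}w,\qquad \Phi_2=(w-w_0Q)^{\mathsf T}R[t]^{-1}(w-w_0Q)-w_0^2 .
\]
Taking a Schur complement gives
\[
\det(\Phi_1+\nu\Phi_2)=-\nu\,\frac{\det(R[t+\nu]-QQ^{\mathsf T})}{\det C\,\det R[t]}=108\,\nu\,\frac{\chi_{-P}(t+\nu-d)}{\chi_R(t)}.
\]
This is separable in $\nu$, so the intersection is smooth of genus $1$. Since $K_Y=0$, the function $t$ defines a genus $1$ fibration $Y\to\PP^1$. Its Jacobian is the curve of rulings of the pencil,
\[
Z\colon\ u^2=3\nu\,\chi(t)\,\chi(t+\nu-d),
\]
with origin $O$ at the cone $\nu=0$. There are fibres of type $\mathrm I_0^*$ at the roots of $\chi(t)$ and of type $\mathrm I_2$ at those of $\chi(t-d)$. These exhaust the Euler number $24$, and $Y$ has the same fibre types \cite[Chapter 11]{Huy}.

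\emph{The section.} Let $S$ be the section $\nu=d$, $u=\sqrt{3d}\,\chi(t)$ of $Z$. It meets $O$ only at $t=\infty$. There the coordinate $1/(t+\nu-d)$, which is ramified along $O$, takes the values $1/t$ on $S$ and $1/(t-d)$ on $O$. Their difference vanishes to order $2$, so $S\cdot O=1$. At a root of $\chi(t)$, after removing the twist by $\chi(t)$, the section $S$ reduces to a nonzero $2$-torsion point. At a root of $\chi(t-d)$, the section $O$ passes through the node and $S$ does not. So $S$ misses the identity component of all six singular fibres, and its height \cite[Theorem 8.6]{Shioda} is
\[
4+2-3\cdot1-3\cdot\tfrac12=\tfrac32 .
\]

\emph{Returning to $B$.} The hyperplane $w_0=0$ meets the generic fibre where $tR$ plus a multiple of the Hessian of $R$ vanishes at the zero of $\ell$. As $R$ is coprime to its Hessian, this defines an irreducible curve $H\subset Y$. Let $\TT\subset\NS(Y)_\Q$ be spanned by $H$ and the fibre components, so $\dim\TT=2+3\cdot4+3=17$.

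Every horizontal curve other than $H$ comes from a curve in $\Omega$, and so is not contracted in $B/\pm1$. Thus the $16$ exceptional curves lie in $\TT$. Next, $t$ is regular on $\Omega$, being integral over the coordinate ring of the $\ell$-plane. The complement of $\Omega$ has two components: the curve of $\iota$-orbits, which is contracted in $B$, and the image of $\widehat X$. It supports the ramification divisor, whose class $\Theta^2$ pushes forward to a multiple of $\Lambda$. So the polar divisor of $t$ on $B$ has class a nonzero multiple of $\Lambda$. By dimension, $\TT$ is spanned by $\Lambda$ and the exceptional curves.

By Tsen's theorem, the ruling $S$ is represented by a divisor $\Gamma$ on $Y$. The component of $\Gamma$ orthogonal to $\TT$ has self-intersection equal to minus the height of $S$ \cite{Hriljac}. It pulls back to a class $\zeta\in\NS(B)_\Q$ with $\zeta\cdot\Lambda=0$ and $\zeta^2=-3$, while $\Gamma$ gives an integral class $\zeta+\kappa\Lambda$. Since $4\kappa$ is an integer and $4\kappa^2-3$ is an even integer, $2\kappa$ is an integer. As $2\phi_\Lambda^{-1}$ is a homomorphism, it follows that $2\phi_\Lambda^{-1}\phi_\zeta$ is an endomorphism. Its square is $-4\zeta^2/\Lambda^2=3$. Changing the sign of $\sqrt{3d}$ negates $S$, and hence $\zeta$.
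\end{proof}

\subsection*{Our family}
For $X(1,p,q)$ we have $Q=2\Nm(x)$ and $P,R=2\Nm(x)^2\pm U/9$, where $U=\Tr(px^4+8qx^3\bar x)$. If $p=p_0+p_1\sqrt3$ and $q=q_0+q_1\sqrt3$, then
\begin{equation}\label{eq:U}
\tfrac12U=(p_0+8q_0)\xi^4+12(p_1+4q_1)\xi^3\eta+18p_0\xi^2\eta^2+36(p_1-4q_1)\xi\eta^3+9(p_0-8q_0)\eta^4.
\end{equation}
Define $\alpha,\beta,\gamma\in K$ by
\[
\Nm(p)=4\alpha-3,\qquad \Nm(q)=(3-\alpha)/2,\qquad p\bar q^{\,2}=\beta+\gamma\sqrt3 .
\]
For $\lambda\in K[\sqrt3]^\times$, the substitution $x\mapsto\lambda x$ gives
\begin{equation}\label{eq:scale}
X(\delta,p,q)\simeq X\bigl(\delta\Nm(\lambda),\,p\lambda^2/\bar\lambda^2,\,q\lambda/\bar\lambda\bigr)
\end{equation}
and preserves $\alpha,\beta,\gamma$. By Hilbert 90, these three numbers determine the curve up to the choice of $\delta$ when $\alpha\neq3$. The dual curve is $X(2\delta,-p,-q)$.

In the coordinates $(x,\bar x)$, the relation $\Nm(p)+8\Nm(q)=9$ gives
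\begin{equation}\label{eq:IJ}
I(P)=I(R)=16\alpha/9,\qquad -J(P)=J(R)=128\beta/27,\qquad \disc Q=4 .
\end{equation}
So $\chi_R=\chi_{-P}$. After scaling $t$ by $4/3$, this cubic becomes $t^3-3\alpha t-2\beta$ and $d$ becomes $3$. The resultant of the cubic and its translate is $\pm2^23^7\gamma^2$. In the $K$-rational coordinates $(\xi,\eta)$ we have $3d=144$. Proposition \ref{prop:rm} therefore shows that, over a number field,
\begin{equation}\label{eq:rm}
\text{if $X(\delta,p,q)$ is smooth and $\gamma\ne0$, then $\Z[\sqrt3]\subseteq\End(A)$.}
\end{equation}

We say that $(p,q)$ has \emph{type} $(a,b,e)$, where $be\neq0$, if
\[
\alpha=ab/e,\qquad \beta^2=\alpha^3+432b^3/e^2 .
\]
In that case, in the coordinates $(\xi,\eta)$,
\begin{equation}\label{eq:disc}
\disc P=\disc R=-2^{30}b^3/e^2,\qquad 4\gamma^2=9(\alpha-1)^2+576b^3/e^2 .
\end{equation}
In particular $X$ is smooth. If $\beta\ne0$, the substitution $t=\beta eu/b$ shows that $\Jac(E)[2]$ is described by the cubic
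\begin{equation}\label{eq:cubic}
(a^3+432e)u^3-3au-2 .
\end{equation}

\section{Finding the twist with good reduction}\label{sec:local}

In this section, $L$ is the completion of the maximal unramified extension of a finite extension of $\Q_\ell$, with valuation $v\colon L^\times\twoheadrightarrow\Z$ and ring of integers $\OO_L$. We let $A$ be the Prym of $X(\delta,p,q)$ over $L$, where $(p,q)$ has type $(a,b,e)$ with $a,b,e\in\OO_L$. An element of $L[\sqrt3]$ is \emph{integral} if it lies in $\OO_L\otimes\Z[\sqrt3]$. We use the criterion of N\'eron--Ogg--Shafarevich throughout.

\subsection*{Residue characteristic at least $5$}
Here $L[\sqrt3]\simeq L\times L$, and we use $x,\bar x$ as coordinates.

\begin{proposition}\label{prop:5}
Let $\ell\ge5$. Suppose that $e$ or $ab$ is a unit, that $b=k^2$ and $e=m^2$ with $k,m\in L$, and that $mp$ and $mq$ are integral. If $v(\delta km)$ is even, then $A$ has good reduction. If moreover $v(a),v(b)>0$, the reduction is isogenous to the square of the elliptic curve $y^2=x^3+1$.
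\end{proposition}

\begin{proof}
We take $\delta=1$ and show that $\Gal_L$ acts on $H^1(A)$ by the character of $L(\sqrt{km})$. If $b$ and $e$ are units, then $X$ has smooth reduction by \eqref{eq:disc}. In the other cases we exhibit genus $1$ components $C_i$ of the reduction of $X$ over $L(\sqrt{km})$, forming a set stable under $\iota$ and $\Gal_L$. Such components occur in the stable reduction, so $\bigoplus H^1(C_i)$ is an equivariant subquotient of $H^1(X)$. If its $\iota$-anti-invariant part has dimension $4$, that part is $H^1(A)$.

Suppose $v(e)>0$. Then $p'=mp$ and $q'=mq$ have unit norms. Applying \eqref{eq:scale} with a unit $\lambda$, we arrange $q'=\bar q'$. By \eqref{eq:disc}, $m^3\gamma\equiv0\pmod m$, so $p'\equiv\bar p'$ and $p'^2\equiv-8q'^2$ modulo $m$. Identifying $p'$ with its first component, we obtain
\[
P=\frac{p'V^2}{9m}+W,\qquad V=x^2+4(q'/p')x\bar x+\bar x^2,
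\]
with $W$ integral. The discriminant of $V$ reduces to $-6$, so $V(x,1)$ has roots $x_1,x_2$ with distinct reductions. The discriminant of $mP$ is a unit times $m^2W(x_1)W(x_2)$ modulo $m^3$, and it has valuation $2v(m)$ by \eqref{eq:disc}. So $W(x_i)$ is a unit. The same argument for $R$ shows that $Q(x_i)^2-W(x_i)$ is a unit. Substituting $x=x_i+\sqrt m\,x'$ gives the genus $1$ reductions
\[
C_i\colon\ c_ix'^2=y^4-2Q(x_i)y^2+W(x_i),\qquad c_i\ne0,\quad i=1,2 .
\]
Both $y\mapsto-y$ and $x'\mapsto-x'$ have fixed points, so they act as $-1$ on $H^1(C_i)$. This proves the claim in this case.

Suppose $v(b)>0$. Then $\Nm(p)$ and $\Nm(q)$ reduce to $-3$ and $3/2$. The invariants $I,J$ of $P$ and $R$ are divisible by $k^2,k^3$, and the discriminants have valuation $6v(k)$. So the reductions of $P$ and $R$ each have a root of multiplicity at least $3$. The form $Q=2x\bar x$ does not vanish there, because $p$ is a unit. The multiplicity is exactly $3$, since a fourth power satisfies $9a_1a_3=4a_2^2$, which here would read $32/3=16$.

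After an integral change of coordinates we thus have $P=x^3+c_1k^2x+c_2k^3$, with $c_1,c_2$ integral and with $4c_1^3+27c_2^2$ and $Q(0)$ units. Putting $x=kx'$ and $y=k^{3/2}y'$ gives the component $2Q(0)y'^2=x'^3+c_1x'+c_2$, on which $\iota$ acts as $-1$. Doing the same for $R$, with $y^2-Q=k^{3/2}y'$, gives two more elliptic components, on which $y$ reduces to $\pm\sqrt{Q(0)}$. They are exchanged by $\iota$. So the anti-invariant part has dimension $4$, and $\Gal_L$ acts on each component by multiplying $y'$ by the character of $\sqrt k$. Finally, $c_1$ is a unit multiple of $a$ by \eqref{eq:IJ}, which gives the last statement.
\end{proof}

\subsection*{Residue characteristic $3$}

\begin{proposition}\label{prop:3}
Let $\ell=3$ and $v(3)=1$, and let $a,b,e$ be units. Then $q_0$ is a unit and $\beta\equiv\pm q_0^3\pmod 3$. The surface $A$ has good reduction if the sign is $+$ and $v(\delta)$ is even, or if the sign is $-$ and $v(\delta)$ is odd.
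\end{proposition}

\begin{proof}
Here $L[\sqrt3]$ is a field and $\Nm(q)\equiv\alpha\pmod3$, so $q$ is a unit and $q_0^2\equiv\alpha\pmod 3$. Hence $\beta^2\equiv\alpha^3\equiv q_0^6$ and $\beta\equiv\pm q_0^3$ modulo $9$. Taking $\lambda=\sqrt3$ in \eqref{eq:scale} replaces $(\delta,p,q)$ by $(-3\delta,p,-q)$, so we may assume that the sign is $+$ and $\delta=1$. By \eqref{eq:disc}, $3$ divides $\gamma$. Thus $p\bar q^{\,2}\equiv q_0^3\equiv\bar q^{\,3}\pmod{3\sqrt3}$, which means $p_0\equiv q_0\pmod9$ and $p_1\equiv-q_1\pmod3$. By \eqref{eq:U}, $U/9$ is integral, and by \eqref{eq:disc} the curve has smooth reduction.
\end{proof}

\subsection*{Residue characteristic $2$}
We use a theorem of Ritzenthaler--Romagny \cite[Theorem 1.1]{RR}. Let $y^4-hy^2+G'G''=0$ be smooth, where $G',h,G''$ are binary quadratic forms whose coefficients are the rows of an invertible matrix. Attach to the three columns $(u_1,u_2,u_3)$ of its inverse the polynomials $u_1+2u_2x+u_3x^2$, and call them $\mathsf a,\mathsf b,\mathsf c$. Then the Prym is isogenous over the base field to the Jacobian of $y^2=\mathsf b(\mathsf b^2-\mathsf a\mathsf c)$.

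\begin{proposition}\label{prop:2}
Let $\ell=2$ and let $b,e$ be units. Suppose that $q$ is integral with $q\equiv1\pmod2$, and that $p=p_0+4\pi\sqrt3$ with $\pi\in\OO_L$ and $p_0\equiv\pm1\pmod8$. Let $u\equiv2\pi-1\pmod4$. Then $A$ has good reduction for $\delta=u$ if $p_0\equiv-1$, and for $\delta=2u$ if $p_0\equiv1$.
\end{proposition}

\begin{proof}
Units congruent to $1$ modulo $4$ are squares in $L$. Passing to the dual curve exchanges the two cases, so assume $p_0\equiv1$. Apply \eqref{eq:scale} with $\lambda=1+\sqrt3$, which multiplies $\delta,p,q$ by $-2$, $7+4\sqrt3$, $-2-\sqrt3$ and changes $\pi$ to $\pi+1$ modulo $2$. After renaming, we have
\[
p=8\pi'-1+4\pi\sqrt3,\qquad q\equiv\sqrt3\pmod2,
\]
and we must show that the twist by $2\pi-1$ of the Prym of $X(1,p,q)$ has good reduction. Now $\Nm(q)\equiv1\pmod4$, so $\alpha\equiv1\pmod 8$. Also $\beta\equiv1\pmod4$, and the norm relation gives $\pi'\equiv\pi^2\pmod2$.

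Replacing $y$ by $2y$, the curve is $y^4-hy^2+G=0$ with $h=\xi^2-3\eta^2$ and $G=P/16$. We have $I(G)=\alpha$ and $J(G)=-2\beta$, and $\disc G$ and $\disc(h^2-4G)$ are units times $2^6$ and $2^{18}$. By \eqref{eq:U},
\[
9G=(1+\pi'+q_0)\xi^4+6(\pi+q_1)\xi^3\eta+(18\pi'-9)\xi^2\eta^2+18(\pi-q_1)\xi\eta^3+9(1+\pi'-q_0)\eta^4 .
\]
Put $V=(1+\pi)(\xi^2+\eta^2)+\xi\eta$. Then $G\equiv V^2\pmod2$, and the partial derivatives of $G$ are $2\eta V$ and $2\xi V$ modulo $4$.

Choose coordinates $x,z$, by a matrix in $\SL_2(\OO_L)$, with $V\equiv xz\pmod2$. The coefficients of $x^3z$ and $xz^3$ in $G$ are then divisible by $4$. By Hensel's lemma $G=G'G''$ with $G'\equiv x^2$ and $G''\equiv z^2$ modulo $2$, and both factors have middle coefficient divisible by $4$. One quarter of their Jacobian determinant is congruent to $xz$ modulo $2$. Taking its zeros as basis, a change congruent to the identity modulo $2$, makes $G'$ and $G''$ diagonal. So we may write
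\[
G=G_4x^4+G_2x^2z^2+G_0z^4,\qquad h=h_2x^2+h_1xz+h_0z^2,\qquad \Delta=G_2^2-4G_0G_4 .
\]
Here $2$ divides $G_0$ and $G_4$, and $\disc G=16G_0G_4\Delta^2$, so both are twice a unit. The values of $I$ and $J$ give $G_2\equiv\beta/\alpha\equiv1\pmod4$. At a primitive zero of $V$ modulo $2$ we have $h\equiv(\xi+\eta)^2(2\pi-1)\pmod4$, with $\xi+\eta$ a unit. So $h_0$ and $h_2$ are units in the square class of $2\pi-1$.

Since $\chi_{h^2/4-G}=\chi_{-G}$ and $\disc(h/2)=3$, the matrices $(-G)[t]$ and $(-G)[t-3]+hh^{\mathsf T}/4$ have equal determinants. At $t=2G_2+3$ this reads
\[
(G_2+1)^2-4G_0G_4=\Delta h_1^2/4 .
\]
Hence $h_1$ is $4$ times a unit, and $h_0h_2=h_1^2/4-3\equiv1\pmod4$.

The curve of Ritzenthaler--Romagny is now $y^2=xF(x)$, where $F=\sum t_ix^i$ and
\begin{gather*}
t_4=h_1G_4/2,\qquad t_3=h_2G_2-2h_0G_4,\qquad t_1=h_0G_2-2h_2G_0,\qquad t_0=h_1G_0/2,\\
t_2=2(\Delta-h_0h_2G_2+h_0^2G_4+h_2^2G_0)/h_1-h_1G_2/2 .
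\end{gather*}
So $t_0,t_4$ are $4$ times units, $t_1,t_3$ are units, and $t_2$ is integral. The discriminant formula in \cite[\S3]{RR} becomes
\[
\disc F=\frac{\Delta^2\disc(h^2-4G)}{2^{10}h_1^2},
\]
which is $16$ times a unit. On the other hand,
\[
\disc F\equiv t_1^2t_3^2(t_2^2-4t_1t_3)+18t_1t_2t_3(t_4t_1^2+t_0t_3^2)\pmod{16}.
\]
It follows first that $2\mid t_2$ and then that $t_2^2\equiv4t_1t_3\pmod{16}$. Therefore $t_3xF=H^2+4H'$, with $H=t_3x^2+t_2x/2$ and $H'$ integral. The discriminant of the genus $2$ equation $y^2+Hy=H'$ is $2^{-12}t_3^{10}t_0^2t_4^2\disc F$, a unit, so this equation has smooth reduction \cite{Liu}. Thus the twist by $t_3$ has good reduction, and $t_3\equiv h_2\pmod4$ lies in the square class of $2\pi-1$.
\end{proof}

\section{Controlling the isogeny class}\label{sec:isog}

In this section, $A$ is an abelian surface over a quadratic field $K$ with $\Z[\sqrt3]\subseteq\End(A)$. For a prime $\frakp$ of good reduction, Frobenius has characteristic polynomial $t^2-a_\frakp t+\Nm\frakp$ over $\Z[\sqrt3]$.

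\subsection*{Excluding further endomorphisms}

\begin{lemma}\label{lem:end}
Suppose that $a_\frakp=u+w\sqrt3$ with $uw\ne0$, and that the norm $\mu\in\Z$ of $a_\frakp^2-4\Nm\frakp$ is not a square in $K$. Then $\End(A_{K^\al})=\Z[\sqrt3]$.
\end{lemma}

\begin{proof}
The centralizer $M$ of $\Q(\sqrt3)$ in $\End(A_{K^\al})_\Q$ is $\Q(\sqrt3)$ or a quartic CM field. Suppose the latter. Since $a_\frakp\ne0$, Frobenius commutes with $M$, so $M$ is generated over $\Q(\sqrt3)$ by a square root of $a_\frakp^2-4\Nm\frakp$. Then $M$ is not biquadratic, and its reflex field is quartic with unique quadratic subfield $\Q(\sqrt\mu)$. The reflex field lies in the field of definition of $M$, which has degree at most $2$ over $K$. So $K=\Q(\sqrt\mu)$, a contradiction.

Hence $\End(A_{K^\al})_\Q$ is $\Q(\sqrt3)$ or a quaternion algebra over $\Q$. In the second case, $\Gal_K$ acts by signs on the $\Q(\sqrt3)$-line of elements anticommuting with $\sqrt3$. Conjugating Frobenius by such an element gives $\bar a_\frakp=\pm a_\frakp$, contrary to $uw\ne0$.
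\end{proof}

\subsection*{Finding principal polarizations}
The narrow class group of $\Z[\sqrt3]$ has order $2$. Call a prime ideal \emph{negative} if it has no totally positive generator. The negative primes are $\frakl_2=(1+\sqrt3)$, $(\sqrt3)$, and those above the primes $\ell\equiv11\pmod{12}$. The next statement builds on the description of polarizations by Gonz\'alez--Gu\`ardia--Rotger \cite{GGR}.

\begin{proposition}\label{prop:pp}
Suppose that $\End(A)=\Z[\sqrt3]$ and that $A$ has a polarization $\phi$ of type $(1,2)$. If $\frakl$ is negative and $C\subset A[\frakl]$ is a Galois-stable line, then $A/C$ has a principal polarization. If $A[\frakl]$ is irreducible for every negative $\frakl$, then no surface isogenous to $A$ has one.
\end{proposition}

\begin{proof}
The Rosati involution is trivial, so $\ker\phi=A[\mathfrak a]$ for an ideal $\mathfrak a$ of norm $2$, namely $\frakl_2$. If $\frakl$ is negative, then $\frakl\frakl_2^{-1}$ has a totally positive generator $\theta$, and $\phi\theta$ is a polarization with kernel $A[\frakl]$. The line $C$ is maximal isotropic, so $\phi\theta$ descends to a principal polarization on $A/C$.

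Conversely, let $\psi$ be an isogeny from $A$ to a principally polarized surface. The polarization pulls back to $\phi\theta$ with $\theta\in\Q(\sqrt3)$ totally positive, and comparing degrees gives
\begin{equation}\label{eq:deg}
\deg\psi=2\Nm(\theta).
\end{equation}
So primes inert in $\Q(\sqrt3)$ divide $\deg\psi$ to even order. If every negative $A[\frakl]$ is irreducible, the composition factors of $\ker\psi$ show the same for $2$, $3$ and all $\ell\equiv11\pmod{12}$. The remaining primes are norms from $\Q(\sqrt3)$. Then $2$ is a norm, which is false.
\end{proof}

To bound reducible primes we use the isogeny character, following Serre \cite{Serre72}.

\begin{lemma}\label{lem:char}
Suppose that $A$ has everywhere good reduction. Let $\frakl$ lie above $\ell\equiv11\pmod{12}$, and let $\Gal_K$ act on a line $C\subset A[\frakl]$ by a character $\psi$. There is $i\in\{0,1,2\}$ such that $\psi(\Frob_\frakp)^2=(\Nm\frakp)^i$ for all primes $\frakp\nmid\ell$ ramified over $\Q$. For such $\frakp$,
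\[
a_\frakp^2\equiv(\Nm\frakp+1)^2\quad\text{or}\quad a_\frakp^2\equiv4\Nm\frakp\pmod\frakl .
\]
If $\ell$ ramifies in $K$ and $A$ is supersingular above $\ell$, then $i=1$.
\end{lemma}

\begin{proof}
Let $\mathfrak q\mid\ell$ have ramification index $e_{\mathfrak q}$ and residue degree $f_{\mathfrak q}$. The closure of $C$ is a finite flat group scheme of order $\ell$. So on inertia at $\mathfrak q$, the character $\psi$ is the $i_{\mathfrak q}$-th power of the fundamental character of level one, with $0\le i_{\mathfrak q}\le e_{\mathfrak q}$. The extreme values occur only for \'etale and multiplicative group schemes \cite[\S3.4]{Raynaud}. The restriction of $\psi$ to the id\`eles of $\Q$ is unramified at the finite primes other than $\ell$. By local class field theory it is therefore the $i$-th power of the cyclotomic character, where $i=\sum i_{\mathfrak q}f_{\mathfrak q}\le2$. Evaluating at the rational prime below $\frakp$ gives the first claim. The congruences follow by squaring $a_\frakp\equiv\psi(\Frob_\frakp)+\Nm\frakp/\psi(\Frob_\frakp)$. In the ramified supersingular case, $0<i_{\mathfrak q}<2$.
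\end{proof}

\subsection*{The surface over $\Q(\sqrt{61})$}

\begin{proof}[Proof of Theorem \ref{thm:61}]
Let $A$ be this surface and $\chi$ the quadratic character of conductor $61$. We take the following facts from \cite[\S2 and Theorem 1.1(c),(d)]{MSV}. The space $S_2(\Gamma_0(61),\chi)$ contains a single Galois orbit of newforms $f_{61}$. The surface $A$ is $(1,2)$-polarized with $\End(A)=\End(A_{K^\al})=\Z[\sqrt3]$. Its traces $a_\frakp$ at split primes are the corresponding Hecke eigenvalues of $f_{61}$.

Siegel's formula gives
\[
\zeta_{\Q(\sqrt{61})}(-1)=\tfrac2{60}\bigl(\sigma_1(15)+\sigma_1(13)+\sigma_1(9)+\sigma_1(3)\bigr)=\tfrac{11}6,
\]
so $L(-1,\chi)=-22$. Consider the Eisenstein series of weight $2$ and character $\chi$ with $m$-th coefficient $\sum_{d\mid m}\chi(d)d$. Its constant term is $L(-1,\chi)/2=-11$ at $\infty$, and $0$ at the other cusp of $\Gamma_0(61)$. Its reduction modulo $11$ is therefore a cuspidal eigenform. Cusp forms of weight $2$ on $\Gamma_1(61)$ lift to characteristic zero \cite[\S12.3]{DI}, so by \cite[Lemme 6.11]{DeS} these eigenvalues are the reductions of those of a newform. That newform has character $\chi$, because $11\nmid60$, so it is conjugate to $f_{61}$. (As a check, the Eisenstein eigenvalue $-1$ of $T_2$ is a root modulo $11$ of the polynomial $t^4+8t^2+13$ of $a_2(f_{61})$.)

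Hence, for some $\frakl\mid11$, we have $a_\frakp\equiv1+\Nm\frakp\pmod\frakl$ at almost all split primes. By Chebotarev and Brauer--Nesbitt, $A[\frakl]$ contains a stable line $C$. By Proposition \ref{prop:pp}, $A/C$ is principally polarized. It is geometrically simple, so it is the Jacobian of a curve over $\Q(\sqrt{61})$ \cite[Theorem 3.1]{GGR}.
\end{proof}

The argument in \cite[\S5]{MSV} has the square of $\deg\psi$ where \eqref{eq:deg} has its first power, and so it misses the norm $2\cdot11=\Nm(5+\sqrt3)$.

\section{Descending, twisting, and verifying the examples}\label{sec:verify}

Keep the notation of Theorem \ref{thm:main}, and put $r=sn^2$, so that $\rho=r^3$. We have $3e-2f=\eps\rho$, and the integers $r,e,f$ are pairwise coprime and coprime to $6$. The identity behind the construction is
\begin{equation}\label{eq:key}
(\rho+12\eps)^2-D_2=-24\eps sf .
\end{equation}

\subsection*{A simpler model over an unramified extension}
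The integers $D_1,D_2$ are coprime, prime to $3$, and congruent to $1$ modulo $8$. So $K'=\Q(\sqrt{D_1},\sqrt{D_2})$ is unramified over $K$ at all finite primes, and $2$ and $3$ are unramified in $K'$. Let $\mu=\sqrt{D_1}$, with $\mu\sqrt{D_2}=\sqrt D$, and put
\[
j=\frac{s^2n^3}{\mu},\qquad g=\frac{\rho+12\eps+\sqrt{D_2}}2,\qquad g'=\frac{\rho+12\eps-\sqrt{D_2}}2 .
\]
Then $j^2=\eps\rho/e$, and $gg'=-6\eps sf=3\mu^2(j^2-3)$ by \eqref{eq:key}. Define
\[
\beta=\frac{\eps j\sqrt{D_2}}e=\frac{sn^3\sqrt D}{e^2},\qquad \gamma=-\frac{6(\rho+1)}e,
\]
\[
\delta'=2\eps n\mu g,\qquad q'=\frac{j+\sqrt3}{1+\sqrt3},\qquad p'=\frac{\beta+\gamma\sqrt3}{\bar q'^{\,2}} .
\]
With $\alpha=j^2$ we have $\Nm(q')=(3-\alpha)/2=f/e$, as well as $\beta^2=\alpha^3+432\rho/e^2$ and $\alpha-1=4(\rho-1)/e$. Hence
\[
\beta^2-3\gamma^2=\alpha^3-\tfrac{27}4(\alpha-1)^2=(4\alpha-3)\Nm(q')^2 .
\]
So $\Nm(p')+8\Nm(q')=9$, and $(p',q')$ has type $(\eps r^2,r,e)$.

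For $\lambda=g+\mu\sqrt3(j-\sqrt3)$, the formula for $gg'$ gives
\[
\Nm(\lambda)=g(\sqrt{D_2}-6\mu),\qquad (j+\sqrt3)\lambda^2=g\Bigl(j(\rho+12\eps)+\sqrt3\bigl(\sqrt{D_2}-4\eps sf/\mu\bigr)\Bigr).
\]
Thus $\delta'\Nm(\lambda)=g^2\delta$ and $q'\lambda/\bar\lambda=q$, and consequently $p'\lambda^2/\bar\lambda^2=p$. So $(p,q)$ satisfies the norm relation and has the same type, and $X_{K'}\simeq X(\delta',p',q')$ by \eqref{eq:scale}.

\subsection*{Counting points}
We need three curves $X(1,p,q)$ over finite fields. In the first row we use the coordinates $(x,\bar x)$, with $\sqrt3=(5,-5)$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{field}&(\alpha,\beta,\gamma)&p&q&R&\#E&\#X\\\hline
\F_{11}&(10,8,7)&(10,7)&(2,1)&5x^4+8x^3+2x^2+4x+9&15&11\\
\F_{17}&(13,8,15)&5+3\sqrt3&8\sqrt3&-\xi^4+3\xi^3+2\xi^2-6\xi+8&20&10\\
\F_5&(0,3,3)&2+2\sqrt3&2&3\xi^4+3\xi^3+4\xi+1&6&4
\end{array}
\]
Suppose that such a curve is the reduction at $\frakp$ of a curve as in \eqref{eq:rm}. Then $\Tr a_\frakp=\#E-\#X$. The module $A[2]$ is an extension of $A[\frakl_2]$ by itself and contains $\Jac(E)[2]$. So $a_\frakp\in\frakl_2$ if and only if $\#E$ is even. Together with the Weil bound, this gives, in the order of the rows,
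\begin{equation}\label{eq:traces}
a_\frakp=2\pm\sqrt3,\qquad 5\pm\sqrt3,\qquad 1\pm\sqrt3 .
\end{equation}
The norms of $a_\frakp^2-4\Nm\frakp$ are $1321$, $1300$ and $244$.

\subsection*{Verification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The prime $s$ divides $D$ exactly once. Since $\rho\ge1331$, we have $e<0$ and $D_2>0$. With \eqref{eq:disc} this proves (a), and (b) follows from \eqref{eq:rm}.

For (c), fix a prime of $K$ above $\ell$ and let $L$ be as in Section \ref{sec:local}. Then $K'$ embeds in $L$, so we may work with $X(\delta',p',q')$. Both $r$ and $e$ are squares in $L$, and in Proposition \ref{prop:5} we have $v(km)=v(n\mu)$.

\emph{The case $\ell\ge5$, $\ell\nmid f$.} Here $mq'$ is integral with unit norm and $m^3(\beta+\gamma\sqrt3)$ is integral, so $mp'$ is integral. It remains to see that $v(g)$ is even. For $\ell\ne s$ it is zero. For $\ell=s$ the sum $g+g'$ is a unit, so $v(g)$ is $0$ or $v(s)=2$.

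\emph{The case $\ell\mid f$.} Now $r,e$ and $\Nm(p')$ are units. So is $g+g'=\rho+12\eps$, since $f\equiv6\eps s$ modulo $\rho+12\eps$. Order the factors of $L[\sqrt3]$ so that the components of $q'$ have valuations $(v(f),0)$. Then $\sqrt3$ reduces to $-j$ in the first factor. Using $6(\rho+1)\equiv\eps(\rho+12\eps)\pmod f$, we find that the components of $p'\bar q'^{\,2}$ reduce to $2\eps jg/e$ and $-2\eps jg'/e$. If $g$ is a unit, then so are $p'$ and $\delta'$, and Proposition \ref{prop:5} applies. Otherwise $g'$ is a unit and $v(g)=v(f)$. Then \eqref{eq:scale} with $\lambda=(1/f,1)$ makes $p'$ and $\delta'$ units and keeps $q'$ integral, and Proposition \ref{prop:5} applies again.

\emph{The case $\ell=3$.} We have $q_0'=(3-j)/2\equiv j\pmod 3$ and $\beta/j^3=\sqrt{D_2}/\rho$. If $\sqrt{D_2}\equiv\rho\pmod3$, then $v(g)=0$, and otherwise $v(g)=1$. This is what Proposition \ref{prop:3} requires.

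\emph{The case $\ell=2$.} All our quantities lie in $\Q_2$. Choose the embedding of $K'$ over that of $K$ so that $n\mu\equiv1\pmod4$. Then $q_1'=(j-1)/2$ is even and $q_0'=1-q_1'$, so $q'\equiv1\pmod2$. From $j^2-1=4(\rho-1)/e$ we get $q_1'\equiv\rho-1\pmod4$. Modulo $8$,
\[
\bar q'^{\,-2}\equiv1+2q_1'+2q_1'\sqrt3,\qquad p_1'\equiv2(\rho+1)+2(\rho-1)\equiv4 .
\]
So $\pi=p_1'/4$ is odd. Also $p_0'^2=4\alpha-3+48\pi^2\equiv1\pmod{16}$ and $p_0'\equiv\beta\equiv\rho\sqrt{D_2}\pmod4$. Note that $\sqrt{D_2}\equiv\pm\rho\pmod8$, and that $\rho\equiv s\equiv-\eps$ and $f\equiv-1$ modulo $4$.

If $\sqrt{D_2}\equiv\rho$, then $p_0'\equiv1\pmod8$ and $g\equiv\eps\pmod4$, so $\delta'/2\equiv1\pmod4$. If $\sqrt{D_2}\equiv-\rho$, then $p_0'\equiv-1\pmod8$ and $g/2=-3\eps sf/g'\equiv\eps\pmod4$, so $\delta'/4\equiv1\pmod4$. In both cases Proposition \ref{prop:2} applies. This proves (c).

For (d), let $\eps=-1$ and $n\equiv\pm1\pmod{11}$. Then $(\rho,e,D)\equiv(8,8,9)\pmod{11}$. So $11$ splits in $K$, and at one prime $\frakp$ above it $(\alpha,\beta,\gamma)$ reduces to the first row of the table. For $\eps=1$ and $n\equiv\pm8\pmod{17}$ we have $(\rho,e,D)\equiv(3,12,2)\pmod{17}$, which gives the second row. So $a_\frakp$ is given up to sign by \eqref{eq:traces}. As $s$ ramifies in $K$, the relevant norm, $1321$ or $1300$, is not a square in $K$. Lemma \ref{lem:end} gives (d).

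For (e), we check the hypothesis of Proposition \ref{prop:pp}. Modulo $\sqrt3$, the Frobenius just considered has characteristic polynomial $t^2\pm t+2$, so $A[\sqrt3]$ is irreducible. For $A[\frakl_2]$ it is enough that $\Jac(E)[2]$ be irreducible. When $\eps=-1$, this holds because $\#E(\F_{11})$ is odd. When $\eps=1$, the cubic \eqref{eq:cubic} has integer coefficients. Modulo $7$ it is $-(u^3+2)$ if $7\mid n$, and otherwise it becomes $-(u^3+3u+2)$ after scaling $u$. So it is irreducible over $\Q$, and hence over $K$.

Now suppose that $A[\frakl]$ is reducible, with $\frakl\mid\ell\equiv11\pmod{12}$. Let $\frakp$ be the ramified prime above $s$. By Proposition \ref{prop:5}, the reduction at $\frakp$ is geometrically isogenous to the square of $y^2=x^3+1$.

If $s=13$, a power of a Frobenius eigenvalue equals the same power of $1\pm2\sqrt{-3}$. The eigenvalue therefore generates $\Q(\sqrt3,\sqrt{-3})$ over $\Q(\sqrt3)$, and equals $1\pm2\sqrt{-3}$ times a twelfth root of unity. Hence $a_\frakp^2\in\{3,4,25,27,48,49\}$. By Lemma \ref{lem:char}, $\ell$ divides $196-a_\frakp^2$ or $52-a_\frakp^2$, that is, one of
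\[
193,\ 192,\ 171,\ 169,\ 148,\ 147,\qquad 49,\ 48,\ 27,\ 25,\ 4,\ 3 .
\]
None of these has a prime factor congruent to $11$ modulo $12$.

If $s=11$, the reduction is supersingular. So $11\mid a_\frakp$, and $a_\frakp=0$ by the Weil bound. For $\ell\ne11$, Lemma \ref{lem:char} gives $\ell\mid144\cdot44$, which is impossible. For $\ell=11$ it gives $i=1$, so every other prime ramified in $K$ is a square modulo $11$. But every prime dividing $e$ to odd order ramifies, and $|e|=3\rho-4\equiv7$ is not a square modulo $11$. This proves (e).

Finally, $e$ is a separable polynomial in $n$. So for infinitely many primes $\ell$, some admissible $n$ makes $e$ divisible by $\ell$ exactly once. Then $\ell$ ramifies in $K$, which proves (f).
\end{proof}

\subsection*{Twisting a single curve}
Put
\[
k=2137,\qquad h=59203,\qquad b=307k^2,\qquad W=\Bigl(\frac{h^2-1}4\Bigr)^2+b^3 .
\]
Then $2h^2-5b=3$. It follows that $b$ is coprime to $h(h^2-1)$ and that $W\equiv3\pmod4$. Moreover, $-307$ is a nonzero square modulo every prime dividing $W$. Let $X_0$ be the quartic over $\Q$ given by \eqref{eq:X} with $\delta=1$, but with $x=\xi+\eta\sqrt{3W}$ and
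\[
p=\frac{-307^2k^3+12\sqrt{3W}}{h^2},\qquad q=-h .
\]
Over a field containing $\sqrt W$, rescaling $\eta$ turns $X_0$ into a curve $X(1,p,q)$ with $(\alpha,\beta,\gamma)=(-5b,-307^2k^3,12\sqrt W)$. Since $432-5^3=307$, the norm relation holds as before and the type is $(-5,b,1)$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
For (a), let $A$ be the Prym of $X_0$. The prime $5$ splits in $\Q(\sqrt W)$, and at the prime where $\sqrt W\equiv-1$ we get the third row of the table. As $2$ ramifies in $\Q(\sqrt W)$, the number $244$ is not a square there. By Lemma \ref{lem:end} and Proposition \ref{prop:rm}, the geometric endomorphism ring is $\Z[\sqrt3]$, with field of definition $\Q(\sqrt W)$.

Let $K=\Q(\sqrt D)$, where now $D$ is any positive squarefree integer such that $D\equiv3\pmod4$, both $307$ and the squarefree part of $W$ divide $D$, and $-307$ is a square modulo every prime factor of $D$. The remaining prime factors of $D$ range over a set of congruence classes of density $1/2$, and the condition modulo $4$ can be arranged by including or omitting one fixed prime. So there are $\gg T/\sqrt{\log T}$ such $D\le T/4$ \cite[\S2]{Serre76}. Note that $3\nmid D$.

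The Hilbert symbol $(D,-307)$ is trivial away from $307$, hence everywhere. So $u^2-Dw^2=-307t^2$ for some integers with $\gcd(u,w)=1$. The element $\omega=u+w\sqrt D$ has odd valuation exactly at the prime above $307$. Exactly one of $u,w$ is odd. Multiplying $\omega$ by $(1+\sqrt D)^2/2$ if necessary, which preserves the parity of all valuations, we make $u$ odd. The norm equation modulo $8$ then gives $w\equiv2\pmod4$. After a change of sign, $\omega\equiv2\sqrt D-1\pmod4$.

Let $A'$ be the twist of $A_K$ by $\delta=-hk\omega$. At each prime of $K$, the field $L$ contains $\sqrt W$, so Section \ref{sec:local} applies.
\begin{itemize}
\item If $\ell\ge5$ and $\ell\nmid h$, then $p,q$ are integral and $v(\delta k\sqrt{307})$ is even.
\item If $\ell\mid h$, then $\beta$ and $\Nm(p)$ are units, so the components of $p$ have valuations $-2v(h)$ and $2v(h)$. Applying \eqref{eq:scale} with $\lambda=(h,1)$ makes $p,q$ integral and $v(\delta)$ even.
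\item If $\ell=3$, then $\beta\equiv q_0^3\equiv-1\pmod 3$ and $v(\delta)$ is even.
\item If $\ell=2$, then $p_0\equiv-1\pmod8$ and $\pi=3\sqrt W/h^2\equiv\sqrt D\pmod2$, while $\delta\equiv\omega\equiv2\pi-1\pmod4$.
\end{itemize}
By Propositions \ref{prop:5}, \ref{prop:3} and \ref{prop:2}, $A'$ has everywhere good reduction.

Since $307\nmid W$, we have $K\ne\Q(\sqrt W)$, so $\End(A')=\Z$. As in \eqref{eq:deg}, an isogeny from $A'$ to a principally polarized surface would have degree twice a square. But the cubic \eqref{eq:cubic} is $307u^3+15u-2$, which is irreducible modulo $7$ and hence over $K(\sqrt W)$. So the composition factors of $A'[2]$ have order $4$, and the degree of every isogeny from $A'$ has even $2$-adic valuation. This proves (a).

For (b), let $\phi$ be the polarization, and suppose $\mathcal K(A)$ is nonempty. Then $\ker\phi$ has no stable line, so it defines a cubic field. Every cubic field ramifies at some odd prime $\ell$. Choose $\sigma$ in an inertia group at $\ell$ acting nontrivially on $\ker\phi$.

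Let $K\in\mathcal K(A)$, with good twist $\delta$. The inertia group of $K$ above $\ell$ acts on $T_2A$ by signs, so $\ell$ ramifies in $K$ and $\sigma^2=\pm1$. If $\sigma^2=1$, then $\langle z,\sigma z\rangle=\langle\sigma z,z\rangle=0$ for the Weil pairing on $T_2A\otimes\Q$. This is impossible, because distinct nonzero elements of $\ker\phi$ pair nontrivially. So $\sigma^2=-1$, and $\delta$ has odd valuation at the prime above $\ell$. It has even valuation at all odd primes of good reduction of $A$.

Hence the squarefree part $d$ of $\Nm_{K/\Q}(\delta)$ is divisible by $\ell$ and lies in a finite set depending only on $A$. Since $d$ is a norm from $K$, it is a square modulo every odd prime dividing the discriminant of $K$. For each $d\neq1$, this leaves $O(T/\sqrt{\log T})$ fields \cite[\S2]{Serre76}.
\end{proof}

\end{document}
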